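\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
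\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{Local Rings over which Syzygies Enlarge Trace Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Noetherian local rings $R$ for which $\tr_R(M)\subseteq \tr_R(\Omega^1_R(M))$ for every torsion-free module $M$ without free summands. This was previously known for numerical semigroup rings. Such a ring has dimension at most two. In dimension one the answer is given by the multiplicity, the conductor and the number of minimal primes. In dimension two, the singular excellent Cohen--Macaulay examples with algebraically closed residue field are exactly the rational singularities with at most two exceptional curves. We also compute the trace of the syzygy of the conductor for every analytically unramified local ring of dimension one.
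\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring. The \emph{trace ideal} $\tr_R(M)$ of a finitely generated module $M$ is the sum of the images of all homomorphisms $M\to R$. It goes back at least to Auslander--Goldman \cite{AG60}, and it is the unit ideal precisely when $M$ has a nonzero free summand. More recently it has been used to study endomorphism rings \cite{Li17}, nearly Gorenstein rings \cite{HHS19}, and test ideals \cite{PR21}.

This paper concerns the effect on the trace of passing from $M$ to its first syzygy $\Omega^1_R(M)$. For an ideal of positive grade the trace can only grow \cite[Proposition 1.1]{LLM}, and Lindo, Lyle and Maitra asked when the same is true for modules of higher rank. We say that $R$ \emph{satisfies} (T) if
\[
\tr_R(M)\subseteq \tr_R(\Omega^1_R(M))
\]
for every finitely generated torsion-free module $M$ with no nonzero free summand. Write $e(R)$ for the multiplicity of $R$ and $\fc_R$ for its conductor. Their main result is the following.

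\begin{theorem}[{\cite[Theorem 1.2]{LLM}}]\label{llm}
A numerical semigroup ring $R$ satisfies {\rm(T)} if and only if $e(R)\le 2$ or $\fc_R=\m$. It is enough to test the modules with $\rank(M)=\mu_R(M)-1$.
\end{theorem}

The proof in \cite{LLM} relies on monomial matrices and pseudo-Frobenius numbers. We remove every hypothesis on the ring.

\begin{theorem}\label{intromain}
A Noetherian local ring $(R,\m,k)$ satisfies {\rm(T)} if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\m^2=0$.
\item[(b)] $R$ is Cohen--Macaulay of dimension one with a single minimal prime, and either $e(R)\le 2$ or $\fc_R=\m$.
\item[(c)] $R$ is a domain of dimension two, and $\m\subseteq\tr_R(N)$ for every nonzero reflexive module $N$.
\end{enumerate}
\end{theorem}

If only modules having a rank are tested, then both assertions of Theorem \ref{llm} hold for every Cohen--Macaulay local ring of dimension one (see Theorem \ref{dimone}).

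For a Cohen--Macaulay ring, condition (c) says that $\m$ lies in the intersection of the traces of all nonzero maximal Cohen--Macaulay modules. This intersection is the test ideal of that class of modules in the sense of P\'erez--R.G. \cite{PR21}. Dao--Dey--Dutta \cite[Theorem 1.4]{DDD} showed that a complex cyclic quotient singularity of type $\frac1n(1,a)$ has test ideal $\m$ if and only if $a$ divides $n+1$, which means that its minimal resolution has at most two exceptional curves. We prove that there are no other examples, in any characteristic.

\begin{theorem}\label{introsurface}
Let $R$ be an excellent Cohen--Macaulay local ring of dimension two with algebraically closed residue field. Then the following are equivalent:
\begin{enumerate}
\item[$(1)$] $R$ satisfies {\rm(T)}.
\item[$(2)$] $\m\subseteq\tr_R(N)$ for every nonzero maximal Cohen--Macaulay module $N$.
\item[$(3)$] $R$ is regular, or $R$ is a rational singularity whose minimal resolution has at most two exceptional curves.
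\end{enumerate}
\end{theorem}

Neither normality nor rationality is assumed in (1) or (2). Without the hypotheses of Theorem \ref{introsurface} we do not give a list of the rings in (c). Some of them are not Cohen--Macaulay (see Example \ref{noncm}).

The second theorem of \cite{LLM} identifies the numerical semigroup rings with $\tr_R(\Omega^1_R(\fc_R))=\fc_R$. It too holds in general, and with a closed formula for the trace. Below, $I_1(M)$ is the ideal of entries of a minimal presentation matrix of $M$, and a bar denotes integral closure.

\begin{theorem}\label{introconductor}
Let $R$ be an analytically unramified local ring of dimension one that is not a DVR, and let $s$ be the largest integer with $\ell_R(R/\overline{\m^s})=s$. Then
\[\tr_R(\Omega^1_R(\fc_R))=I_1(\fc_R)=\overline{\m^s}.\]
This ideal equals $\fc_R$ if and only if $\ell_R(\overline R/\fc_R)=e(R)\,\ell_R(R/\fc_R)$.
\end{theorem}

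The paper is arranged as follows. Section \ref{prelim} collects background on traces and on rings of dimension one. Section \ref{mainsection} converts (T) into a comparison between $I_1(L)$ and $\tr_R(L^*)$, and proves Theorem \ref{intromain} (see Theorem \ref{main}). Section \ref{surfacesection} works on a resolution of singularities and proves Theorem \ref{introsurface} (see Theorem \ref{surface}). Section \ref{conductorsection} proves Theorem \ref{introconductor}.

\section{Preliminaries}\label{prelim}

Throughout, $(R,\m,k)$ is a Noetherian local ring with total quotient ring $Q$, and modules are finitely generated. We write $M^*=\Hom_R(M,R)$ and $\tr(M)=\tr_R(M)$, and $\Omega M=\Omega^1_R(M)$ is the kernel of a minimal free cover. The symbols $\tr$, $I_1$, $\mu$ and $\ell$ always refer to the $R$-module structure.

A module is \emph{torsion-free} if every nonzerodivisor of $R$ is regular on it, and \emph{torsionless} if it embeds in a free module. It \emph{has a rank} if it becomes free over $Q$. A \emph{fractional ideal} is a finitely generated submodule of $Q$ containing a nonzerodivisor. Colons without a subscript are taken in $Q$. We let $\overline R$ be the integral closure of $R$ in $Q$ and set $\fc=\fc_R=R:\overline R$. We abbreviate (maximal) Cohen--Macaulay to (M)CM.

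\begin{prop}\label{facts}
Let $M$ and $N$ be $R$-modules.
\begin{enumerate}
\item[$(1)$] $\tr(M\oplus N)=\tr(M)+\tr(N)$, and $\tr(M)=R$ if and only if $R$ is a summand of $M$. We have $\tr(M)\subseteq\tr(M^*)$, with equality for $M$ reflexive. Traces commute with flat base change.
\item[$(2)$] If $J$ is a fractional ideal, then $J^*\cong R:J$ and $\tr(J)=J(R:J)$. If $J$ is also a module over a ring $S$ with $R\subseteq S\subseteq Q$, then $\tr(J)\subseteq R:S$.
\item[$(3)$] $I_1(M)\subseteq\tr(\Omega M)$. A proper ideal $\fa$ contains $I_1(M)$ if and only if $M/\fa M$ is free over $R/\fa$.
\item[$(4)$] Suppose $\depth R=1$ and $R$ is not a DVR, and set $B=R:\m$. Then $B=\m:\m$ is a module-finite ring extension of $R$, $B\neq R$, and $R:B=\m$. For every fractional ideal $J$ of $B$ we have $R:J=\m:J$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) see \cite[Proposition 2.8]{Li17}. In (2), every map $J\to R$ is multiplication by an element of $Q$, and $J(R:J)$ is an $S$-module contained in $R$. For (3), restrict the coordinate functions of a minimal free cover to $\Omega M$, and note that the cover remains minimal modulo $\fa$. In (4), $B/R\cong\Ext^1_R(k,R)\ne0$, and $\m B\ne R$ because $\m$ is not invertible. So $B=\m:\m$ and $R:B=\m$. The last claim follows from (2).
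\end{proof}

In dimension one we use the following facts.

\begin{prop}\label{curvefacts}
Suppose $R$ is CM of dimension one.
\begin{enumerate}
\item[$(1)$] The ring $S=\m^n:\m^n$ is independent of $n\gg0$, and $\m S=yS$ for a nonzerodivisor $y\in S$.
\item[$(2)$] If $J$ is a fractional ideal and $\m J=yJ$ for a unit $y$ of $Q$, then $\ell(J/\m^jJ)=j\,e(R)$ for all $j\geq 1$. In particular $\mu(J)=e(R)$.
\item[$(3)$] If $e(R)=2$, then every ideal is generated by at most two elements, and every MCM module is a direct sum of ideals.
\item[$(4)$] If $\overline R$ is module-finite, then $R$ is reduced, $\overline R$ is a finite product of semilocal principal ideal domains, $\fc\cong\overline R$, and $R:\fc=\overline R$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) is \cite[Proposition 1.1]{Lip71} and item (3) is \cite[Theorem 4.18]{LW12}. In (2), $\m^jJ=y^jJ$ has colength $j\mu(J)$ in $J$, and $J$ has multiplicity $e(R)$ because it has rank one. The first two claims of (4) are standard. They give $\fc=c\overline R$ for a nonzerodivisor $c$, so $R:\fc=c^{-1}\fc=\overline R$.
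\end{proof}

\section{When taking syzygies enlarges traces}\label{mainsection}

Theorem \ref{llm} does not extend word for word. The node $k[\![x,y]\!]/(xy)$ has $e(R)=2$ and $\fc=\m$, but the ideal $(x)$ violates (T) \cite[Example 3.1]{LLM}. We will see that reducibility is the only new obstruction for CM rings of dimension one.

Our test modules are horizontal links in the sense of \cite{MS04}. The same construction is applied to a power of $\m$ in \cite[Lemma 3.14]{LLM}.

\begin{lem}\label{link}
Let $L$ be a torsionless module with no nonzero free summand. There is a torsionless module $M$ with no nonzero free summand such that
\[\Omega M\cong L^*,\qquad \tr(M)=I_1(L),\qquad \mu(M)=\mu(L).\]
In particular, if $R$ satisfies {\rm(T)}, then $I_1(L)\subseteq\tr(L^*)$ for every torsionless module $L$.
\end{lem}

\begin{proof}
Let $F\to L$ be a minimal free cover and set $M=F^*/L^*$. Then $M$ embeds in $(\Omega L)^*$, so it is torsionless. No map $L\to R$ is surjective, so $L^*\subseteq\m F^*$. This gives $\Omega M\cong L^*$ and $\mu(M)=\mu(L)$.

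The module $M^*$ consists of the elements of $F=F^{**}$ on which $L^*$ vanishes. Since $L$ is torsionless, these are the elements of $\Omega L$. Hence $\tr(M)$ is generated by the coordinates of the elements of $\Omega L$, that is, $\tr(M)=I_1(L)$. This ideal is proper, so $M$ has no nonzero free summand. For the last claim it remains to note that $\tr(L^*)=R$ if $L$ has a nonzero free summand.
\end{proof}

To use Lemma \ref{link} we need modules with $I_1(L)=\m$. The next two lemmas supply them. They are in the spirit of the theory of Burch ideals and submodules \cite{DKT20,DK23}, and both begin with the following observation. If $I_1(L)\ne\m$, choose an ideal $\fa$ with $I_1(L)\subseteq\fa\subset\m$ and $\m/\fa\cong k$. Then $L/\fa L$ is free over the ring $R/\fa$ of length two, and so
\begin{equation}\label{socle}
(\fa L:_L\m)=\m L .
\end{equation}

\begin{lem}\label{burch}
If $I_1(\m L)\neq\m$, then $\m=(x)+\fa$ for an element $x$ and an ideal $\fa$ with $\m L=xL$ and $\fa L\subseteq x^2L$. In particular $I_1(\m L)=\m$ whenever $\dim L\ge2$.
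\end{lem}

\begin{proof}
Choose $\fa$ as above for the module $\m L$, and take $x\in\m\setminus\fa$. We have $\fa L\subseteq\m L$ and $\m(\fa L)=\fa(\m L)$, so $\fa L\subseteq\m^2L$ by \eqref{socle}. Thus $\m L=xL+\m^2L$, and Nakayama's lemma gives $\m L=xL$. It follows that $\fa L\subseteq x^2L$, and that $L/xL$ has finite length, so $\dim L\le1$.
\end{proof}

\begin{lem}\label{Bmodule}
Suppose $\depth R=1$ and $R$ is not a DVR. Let $L$ be a faithful module over $B=\m:\m$ with $I_1(L)\ne\m$. Then $B$ is local, and its maximal ideal $\n$ satisfies $B/\n=k$ and $\n L=\m L$.
\end{lem}

\begin{proof}
Choose $\fa$ as above. We have $\fa\subseteq\fa B\subseteq\m$ and $(\fa B)L=\fa L\neq\m L$, so $\fa B=\fa$. Therefore $\m/\fa\cong k$ is a $B$-module, and its annihilator $\n$ is a maximal ideal containing $\m$ with $B/\n=k$. From $\m\n L\subseteq\fa L$ and \eqref{socle} we get $\n L=\m L$. If $\n'$ were another maximal ideal of $B$, then $L_{\n'}=\m L_{\n'}$. This forces $L_{\n'}=0$, which is impossible as $L$ is faithful.
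\end{proof}

We can now settle dimension one.

\begin{theorem}\label{dimone}
Suppose $R$ is CM of dimension one. Then the following are equivalent:
\begin{enumerate}
\item[$(1)$] $\tr(M)\subseteq\tr(\Omega M)$ for every torsion-free module $M$ that has a rank and has no nonzero free summand.
\item[$(2)$] The same containment holds for all such $M$ with $\rank(M)=\mu(M)-1$.
\item[$(3)$] Either $e(R)\le2$ or $\fc=\m$.
\end{enumerate}
Moreover, $R$ satisfies {\rm(T)} if and only if these conditions hold and $R$ has a single minimal prime.
\end{theorem}

\begin{proof}
Everything is clear for a DVR, so assume $R$ is not one, and set $B=\m:\m$. The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. If $J$ is a nonprincipal fractional ideal, the module $M$ attached to $J$ in Lemma \ref{link} has rank $\mu(M)-1$. Hence
\begin{equation}\label{testideal}
I_1(J)\subseteq\tr(J^*)\quad\text{for every fractional ideal }J.
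\end{equation}

Let $S$ and $y$ be as in Proposition \ref{curvefacts}(1). We claim that $I_1(S)=\m$. If not, then since $S\cong\m S$, Lemma \ref{burch} gives $\m=(x)+\fa$ with $\m S=xS$ and $\fa\subseteq x^2S$. So $x$ is a nonzerodivisor and $x^{-1}\m$ lies in the ring $R+xS$. For $n\gg0$ we have $\m^n=\m^nS=x^nS$, and thus $S=(x^{-1}\m)^n\subseteq R+xS$. By Nakayama's lemma $S=R$, so $\m=(x)$, a contradiction. Now \eqref{testideal} and Proposition \ref{facts}(2) give $\m\subseteq\tr(R:S)\subseteq R:S$. Hence $S=B$ and $\m=yB$.

Suppose $\fc\neq\m$. Since $R:B=\m$, we have $\overline R\ne B$. As $\overline R/B$ is torsion and $\dim B=1$, there is $u\in\overline R$ such that $\n=(B:_Bu)$ is a maximal ideal of $B$. This ideal is not invertible. Otherwise $B_\n$ would be a DVR and would contain the image of $u$, contrary to $(B:_Bu)=\n$.

Set $J=B+Bu$. By Proposition \ref{facts}(4) we have $R:J=y(B:J)=y\n$, and so
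\[\tr(J^*)=\tr(\n)=\n(\m:\n)=y\,\n(B:\n)\subsetneq yB=\m.\]
Thus $I_1(J)\ne\m$ by \eqref{testideal}. Lemma \ref{Bmodule} shows that $B$ is local with $B/\n=k$ and $\n J=\m J$. By Proposition \ref{curvefacts}(2),
\[e(R)=\mu(J)=\dim_kJ/\n J\le2.\]

$(3)\Rightarrow(1)$. Let $M\neq0$ be torsion-free with no nonzero free summand. We prove the containment if $M$ has a rank, and also if $R$ has a single minimal prime.

Suppose first that $\fc=\m$. Then $\overline R$ is module-finite and $R$ is reduced, so $M$ has a rank in either case. Hence $N=\Omega M$ has positive rank. The $\overline R$-module $\overline RN\subseteq N\otimes Q$ is then free and nonzero, so there is a surjection $p\colon\overline RN\to\overline R$. For $c\in\fc$ the map $cp$ sends $N$ into $R$. Therefore $\tr(N)\supseteq\fc\,p(N)=\fc=\m\supseteq\tr(M)$.

Suppose next that $e(R)=2$, and write $M$ as a direct sum of nonzero ideals $I$. If $I$ contains a nonzerodivisor, then $I=(a,b)$ is minimally generated by two elements, and $f\mapsto(f(b),-f(a))$ is an isomorphism $I^*\to\Omega I$. So $\tr(I)\subseteq\tr(\Omega I)$.

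If $I$ consists of zerodivisors, then $I$ and $R/I$ both have dimension one, so both have multiplicity one. An MCM module of multiplicity one is cyclic, and a CM ring of multiplicity one is regular. Hence $I\cong R/\p$ for a minimal prime $\p$. The same argument applies to $\Omega I\cong\p$. So if $\p$ is the only minimal prime, then $\Omega I\cong I$. Otherwise $R$ is reduced with exactly two minimal primes $\p$ and $\q$, and $\Omega$ interchanges $R/\p$ and $R/\q$. In that case $M$ has a rank, so $R/\p$ and $R/\q$ occur equally often among the summands. In all cases $\tr(M)\subseteq\tr(\Omega M)$.

It remains to see that (T) fails if (3) holds and $R$ has several minimal primes. In that situation $R$ is reduced, as we saw. For a minimal prime $\p$, the module $R/\p$ is torsion-free, cyclic and not free. We have $\tr(R/\p)_\p=R_\p$, while $\tr(\Omega(R/\p))_\p=\tr(\p)_\p=0$.
\end{proof}

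We turn to the remaining dimensions.

\begin{lem}\label{depthzero}
If $R$ satisfies {\rm(T)} and $\depth R=0$, then $\m^2=0$.
\end{lem}

\begin{proof}
The module $k$ is torsionless, so $\m=I_1(k)\subseteq\tr(k^*)\subseteq(0:_R\m)$ by Lemma \ref{link}.
\end{proof}

\begin{prop}\label{dimbound}
Suppose $R$ satisfies {\rm(T)} and $\dim R\ge2$. Then $R$ is a domain of dimension two. If moreover $\depth R=2$, then $\m\subseteq\tr(N)$ for every nonzero reflexive module $N$.
\end{prop}

\begin{proof}
By Lemma \ref{depthzero}, $R$ has positive depth. Let $L$ be torsionless with $\dim L\geq2$. Lemmas \ref{link} and \ref{burch} give
\begin{equation}\label{mL}
\m\subseteq\tr((\m L)^*).
\end{equation}
The restriction map $L^*\to(\m L)^*$ is injective, and its cokernel embeds in $\Ext^1_R(L/\m L,R)$. This $\Ext$ module is killed by $\m$, so $\m\tr((\m L)^*)\subseteq\tr(L^*)$ and
\begin{equation}\label{msquare}
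\m^2\subseteq\tr(L^*).
\end{equation}
If $\depth R\geq2$, the $\Ext$ module vanishes and $\m\subseteq\tr(L^*)$.

Apply \eqref{msquare} to $L=R/\p$, where $\p$ is a minimal prime with $\dim R/\p=\dim R$. Since $\p$ kills $\tr(L^*)$, we get $\m^2\p=0$, so $\p=0$ and $R$ is a domain. Every nonzero reflexive module $N$ now has the form $L^*$ with $L=N^*$ torsionless of dimension $\dim R$. This proves the last assertion, and shows that $\m^2\subseteq\tr(N)$ in any depth.

Suppose $\dim R\ge3$. Choose $x_1,x_2,x_3\in\m^3$ forming part of a system of parameters, and set
\[I=(x_1,x_2,x_3),\qquad N=\{u\in R^{\oplus 3}\mid u_1x_1+u_2x_2+u_3x_3=0\}.\]
Then $N$ is nonzero and reflexive. Let $\fb$ be the ideal generated by the coordinates of the elements of $N$. The Koszul relations
\[\kappa_1=(0,x_3,-x_2),\qquad\kappa_2=(-x_3,0,x_1),\qquad\kappa_3=(x_2,-x_1,0)\]
satisfy $\sum x_i\kappa_i=0$. So for $f\in N^*$ the vector $(f(\kappa_1),f(\kappa_2),f(\kappa_3))$ lies in $N$, and each $f(\kappa_i)$ lies in $\fb$. For $u\in N$ we have $x_3u=u_2\kappa_1-u_1\kappa_2$, whence $x_3f(u)\in\fb^2$. By symmetry, $I\tr(N)\subseteq\fb^2$.

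Let $A$ be the quotient of $\widehat R$ by a minimal prime with $\dim A=\dim R$. Let $v$ be a discrete valuation of the fraction field of $A$ that is nonnegative on $A$ and positive on $\m A$. For an ideal of $R$, write $v$ for the least value on its image in $A$. In a complete local domain, if $a,b,c$ is part of a system of parameters, then $(a,b):_Ac$ lies in the integral closure of $(a,b)$ \cite[Theorem 5.4.1]{HS06}. Hence $v(\fb)\ge v(I)$. From $I\tr(N)\subseteq\fb^2$ we conclude that $v(\tr(N))\geq v(I)\ge3v(\m)$. This contradicts $\m^2\subseteq\tr(N)$.
\end{proof}

Depth one requires a separate argument.

\begin{prop}\label{depthone}
Suppose $R$ satisfies {\rm(T)} and has dimension two and depth one. Then $\m\subseteq\tr(N)$ for every nonzero reflexive module $N$.
\end{prop}

\begin{proof}
By Proposition \ref{dimbound}, $R$ is a domain. Suppose $\m\nsubseteq\tr(N)$. Then $L=N^*=\Hom_R(N,\m)$ is a faithful module over $B=\m:\m$, and $I_1(L)\ne\m$ by Lemma \ref{link}. By Lemma \ref{Bmodule}, $(B,\n)$ is local with $B/\n=k$ and $\n L=\m L$. Hence $\m\nsubseteq\n^2$ by Nakayama's lemma. Also $\m\ne\n$, because $B\ne R$.

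We first show that $B$ is CM. As $\dim B=2$, the ideal $\n$ is not invertible, so $B'=B:\n$ equals the ring $\n:\n$. We have $R:\m\n=B:\n=B'$. So \eqref{mL}, applied to the $R$-module $\n$, gives $\m\subseteq\tr(B')\subseteq R:B'$. Thus $B'\subseteq R:\m=B$, which means that $\depth B=2$.

Choose $a\in B\setminus\m$ with $\n a\subseteq\m$. Then $a\in\n$, since $\m\neq\n$. Choose $b\in\m$ so that $a,b$ is a regular sequence on $B$, and set $J=aB+bB$. Since $J/bB\cong B/bB$, the module $J/\m J$ maps onto $B/\m$, so $\n J\ne\m J$. Lemma \ref{Bmodule} gives $I_1(J)=\m$, and then Lemma \ref{link} gives $\m\subseteq\tr(J^*)$.

On the other hand, $B:J=B$, so
\[R:J=\m:J=(\m:_Ba)=\n.\]
Similarly $R:\n=\m:\n$ is an ideal of $B$, and it is proper because $\m\ne\n$. Therefore $\m\subseteq\tr(J^*)=\n(R:\n)\subseteq\n^2$, a contradiction.
\end{proof}

Together these results prove Theorem \ref{intromain}.

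\begin{theorem}\label{main}
The ring $R$ satisfies {\rm(T)} if and only if one of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem \ref{intromain} holds.
\end{theorem}

\begin{proof}
Suppose $R$ satisfies (T). If $\depth R=0$, then (a) holds by Lemma \ref{depthzero}. If $\depth R=\dim R=1$, then (b) holds by Theorem \ref{dimone}. In all other cases (c) holds by Propositions \ref{dimbound} and \ref{depthone}.

Conversely, (b) implies (T) by Theorem \ref{dimone}. Let $M\ne0$ be torsion-free with no nonzero free summand, so that $\tr(M)\subseteq\m$ and $\Omega M\neq0$. Under (a), $\Omega M$ is a $k$-vector space, with trace $(0:_R\m)\supseteq\m$. Under (c), $\Omega M$ is a second syzygy over a domain, hence reflexive, and again its trace contains $\m$.
\end{proof}

\begin{example}\label{noncm}
Let $B=\mathbb C[\![x,y]\!]$ with maximal ideal $\n$, and let $R=\mathbb R+\n$. Then $R$ has dimension two and depth one, and $\m=\n$. Let $N\neq0$ be reflexive with no nonzero free summand. Then $L=N^*$ is a $B$-module and $N\cong\Hom_B(L,\n)$. Write $L=B^{\oplus r}\oplus L'$, where $L'$ has no nonzero $B$-free summand. Then $N\cong\n^{\oplus r}\oplus\Hom_B(L',B)$, and the last summand is $B$-free because $B$ is regular of dimension two. Since $\tr(\n)=\tr(B)=\m$, the ring $R$ satisfies (T).
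\end{example}

\section{On the traces of reflexive modules over surface singularities}\label{surfacesection}

We now make condition (c) explicit. Until Theorem \ref{surface}, $R$ is a complete normal local domain of dimension two that is not regular, and $k$ is algebraically closed.

Let $\pi\colon X\to\Spec R$ be a projective resolution of singularities. Write $E=E_1\cup\dots\cup E_n$ for the exceptional set, and identify $U=X\setminus E$ with the punctured spectrum. Let $\omega=\cO_X(K_X)$ be the canonical sheaf. A \emph{cycle} is an integral combination of the $E_i$. The ring $R$ is \emph{rational} if $H^1(\cO_X)=0$. The \emph{fundamental cycle} of a connected union $\Gamma$ of exceptional curves is the least cycle $D>0$ supported on $\Gamma$ with $D\cdot E_i\le0$ for all $E_i\subseteq\Gamma$. The following facts are standard; see \cite{Ar66,Lip69}, and \cite{Lip78} for the existence of resolutions and for duality.

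\begin{prop}\label{geom}
Let $\cF$ be a vector bundle on $X$.
\begin{enumerate}
\item[$(1)$] $E$ is connected and the intersection form is negative definite. A cycle $D$ with $D\cdot E_i\le0$ for all $i$ satisfies $D\ge0$.
\item[$(2)$] For a cycle $D>0$ we have $\chi(\cO_D)=-D\cdot(D+K_X)/2$ and $\chi(\cF|_D)=\rank(\cF)\chi(\cO_D)+c_1(\cF)\cdot D$.
\item[$(3)$] $H^1$ is right exact on coherent sheaves. If $\m\cO_X=\cO_X(-Z)$, then $Z$ is the closed fiber of $\pi$, we have $H^1(\cF)\otimes_Rk\cong H^1(\cF|_Z)$, and every line bundle on $Z$ extends to $X$.
\item[$(4)$] $H^1_E(\cF)$ is Matlis dual to $H^1(\cF^\vee\otimes\omega)$.
\item[$(5)$] Suppose $R$ is rational and $X$ is the minimal resolution. Then $E$ is a tree of smooth rational curves meeting transversally, with $E_i^2\le-2$ and $K_X\cdot E_i\ge0$. We have $\m\cO_X=\cO_X(-Z)$, where $Z$ is the fundamental cycle of $E$. Every cycle $D>0$ has $\chi(\cO_D)\ge1$, with equality for the fundamental cycle of any connected $\Gamma$. There are line bundles with any prescribed degrees on the $E_i$, and those with all degrees nonnegative are globally generated.
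\end{enumerate}
\end{prop}

Our first aim is to prove rationality. The next lemma is the usual tangent space argument of Brill--Noether theory. For complex surface singularities, results of this kind on generic line bundles are due to Nagy--N\'emethi \cite{NN18}. Call a line bundle \emph{numerically trivial} if it has degree zero on every complete integral curve.

\begin{lem}\label{generic}
Let $C$ be a projective $k$-scheme of dimension one, and let $\cL_1,\dots,\cL_r$ be line bundles on $C$. There is a numerically trivial line bundle $\cP$ such that $H^1(\cP\otimes\cL_j)=0$ whenever $\cP\otimes\cL_j$ is globally generated.
\end{lem}

\begin{proof}
Choose a numerically trivial $\cP$ that minimizes $\sum_jh^1(\cP\otimes\cL_j)$. Suppose $\cA=\cP\otimes\cL_j$ is globally generated and $H^1(\cA)\ne0$. The map $H^0(\cA)\otimes H^1(\cO_C)\to H^1(\cA)$ is surjective, so $\sigma\cup\xi\neq0$ for some $\sigma\in H^0(\cA)$ and $\xi\in H^1(\cO_C)$. The class $\xi$ defines a deformation of $\cP$ over $k[t]/(t^2)$, and $\sigma\cup\xi$ is the obstruction to lifting $\sigma$ to the induced deformation of $\cA$. Since $H^2(\cO_C)=0$, the deformation extends to all orders. By Grothendieck's existence theorem it extends to a line bundle $\widetilde\cP$ on $C\times\Spec k[\![t]\!]$.

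The $k[\![t]\!]$-module $H^0(\widetilde\cP\otimes\cL_j)$ is free, and its reduction modulo $t$ is a subspace of $H^0(\cA)$ not containing $\sigma$. So $h^0(\widetilde\cP\otimes\cL_j)$, and therefore $h^1(\widetilde\cP\otimes\cL_j)$, is strictly smaller on the generic fiber than on the special fiber. By semicontinuity the other terms of the sum are no larger. The generic fiber of $\widetilde\cP$ is defined over a finitely generated $k$-subalgebra of $k(\!(t)\!)$. Specializing at a general closed point of its spectrum preserves the degrees and these finitely many values of $h^1$. This produces a numerically trivial line bundle on $C$ with a smaller sum, a contradiction.
\end{proof}

\begin{prop}\label{rational}
If $\m\subseteq\tr(I)$ for every reflexive fractional ideal $I$, then $R$ is rational.
\end{prop}

\begin{proof}
Choose $X$ so that $\m\cO_X=\cO_X(-Z)$ is invertible. Apply Lemma \ref{generic} to the scheme $Z$ and the line bundles $\cO_Z(-D)$ for the cycles $0\le D\le Z$, and extend the resulting line bundle to $\cP$ on $X$. By Proposition \ref{geom}(3) and Nakayama's lemma,
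\begin{equation}\label{vanish}
H^1(\cP(-D))=0\quad\text{if $0\le D\le Z$ and $\cP(-D)$ is globally generated.}
\end{equation}
If $\cP$ is trivial, then the case $D=0$ says that $R$ is rational. We assume that $\cP$ is nontrivial and derive a contradiction.

Embed $\cP$ in the function field. Then $I=H^0(U,\cP)$ is a reflexive fractional ideal and $R:I=H^0(U,\cP^{-1})$. If $I$ were principal, then $\cP\cong\cO_X(D)$ for a numerically trivial cycle $D$, and $D=0$ by negative definiteness. So $I$ is not principal, and $I(R:I)=\m$. The product of $\cA=I\cO_X$ and $\cA'=(R:I)\cO_X$ is therefore $\cO_X(-Z)$. In particular both factors are invertible, and
\[\cA=\cP(-D),\qquad \cA'=\cP^{-1}(-D'),\qquad D+D'=Z\]
for some cycles $D$ and $D'$. Both $\cA$ and $\cA'$ are globally generated, so $D,D'\ge0$ by Proposition \ref{geom}(1). A globally generated, numerically trivial line bundle is trivial, since a section that is nonzero at one point of $E$ vanishes nowhere. Hence $D,D'>0$.

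By \eqref{vanish} we have $H^1(\cA)=0$. The sheaf $\cO_X(-Z)=\cA\otimes\cA'$ is a quotient of a direct sum of copies of $\cA$, so $H^1(\cO_X(-Z))=0$. It follows that $H^0(\cO_Z)=k$, and so
\[\chi(\cO_D)\ge1-h^1(\cO_D)\ge1-h^1(\cO_Z)=\chi(\cO_Z).\]
But $\cA|_{D'}$ is globally generated and has no $H^1$. Since $\cP$ is numerically trivial, the exact sequence $0\to\cO_{D'}(-D)\to\cO_Z\to\cO_D\to0$ gives
\[\chi(\cO_Z)-\chi(\cO_D)=\chi(\cA|_{D'})=h^0(\cA|_{D'})>0,\]
which is the desired contradiction.
\end{proof}

From now until Theorem \ref{surface}, $R$ is rational, $X$ is the minimal resolution, and $Z=\sum z_iE_i$ is the fundamental cycle. Ideals no longer suffice as test modules, since the $E_8$ singularity is factorial. We use instead the bundles of Wunram \cite{Wu88} (see also \cite[Section 3.5]{VdB04}), whose construction we recall.

\begin{lem}\label{wunram}
For each $i$ there is a globally generated vector bundle $\cM_i$ of rank $z_i$ with $c_1(\cM_i)\cdot E_j=\delta_{ij}$ and $H^1(\cM_i^\vee)=0$. If $D=\sum d_jE_j>0$ has $\chi(\cO_D)=1$ and $d_i=z_i$, then $\Hom(\cM_i,\cO_D)=0$.
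\end{lem}

\begin{proof}
Let $\cL$ be a line bundle of degree $\delta_{ij}$ on $E_j$. It is globally generated and $H^0(\cO_Z)=k$, so a nonzero map $\cL|_Z\to\cO_Z$ would be surjective, hence an isomorphism. The degrees rule this out. Thus $h^0(\cL^{-1}|_Z)=0$ and $h^1(\cL^{-1}|_Z)=z_i-1$. By Proposition \ref{geom}(3), $H^1(\cL^{-1})$ is generated by $z_i-1$ elements. They define an extension
\[0\to\cO_X^{\oplus z_i-1}\to\cM_i\to\cL\to0.\]
Since $H^1(\cO_X)=0$, the bundle $\cM_i$ is globally generated, and the dual sequence shows that $H^1(\cM_i^\vee)=0$. Finally, $h^0(\cM_i^\vee|_D)=\chi(\cM_i^\vee|_D)=z_i-d_i=0$.
\end{proof}

The divisor $K_X+Z$ used in the next proof also governs the nearly Gorenstein property of rational singularities \cite{MOWY}.

\begin{prop}\label{twocurves}
If $\m\subseteq\tr(N)$ for every nonzero reflexive module $N$, then $E$ has at most two components.
\end{prop}

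\begin{proof}
Set $\cG=\omega^{-1}(-Z)$. We first show that, for every $i$, the sheaf $\cG$ is a quotient of a direct sum of copies of $\cM_i$.

The bundle $\cN=\cM_i\otimes\omega$ is globally generated, and $H^1_E(\cN)=0$ by Proposition \ref{geom}(4). So $N=H^0(X,\cN)=H^0(U,\cN)$ is reflexive, and $\cN$ is $\pi^*N$ modulo torsion. Each $f\colon N\to R$ therefore induces a map $\cN\to\cO_X$ with image $f(N)\cO_X$. If $f$ were surjective, we would get a surjection $\cM_i\to\omega^{-1}$. Composing it with a section of $\omega$ that is nonzero on $Z$ would give a nonzero map $\cM_i\to\cO_Z$, contrary to Lemma \ref{wunram}. Hence $\tr(N)=\m$, and $\cO_X(-Z)$ is a quotient of a direct sum of copies of $\cN$. Tensoring with $\omega^{-1}$ proves the claim.

In particular $\cG$ is globally generated. Its degrees $g_j=-(K_X+Z)\cdot E_j$ are thus nonnegative, and
\begin{equation}\label{sumtwo}
\sum_jz_jg_j=2\chi(\cO_Z)=2 .
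\end{equation}
It suffices to prove that no $g_j$ is zero.

Suppose otherwise. Let $\Gamma$ be a connected component of the union of the curves with $g_j=0$, and let $Z'$ be its fundamental cycle. The part of $Z$ supported on $\Gamma$ has nonpositive degree on each curve of $\Gamma$, so $W=Z-Z'=\sum w_jE_j$ satisfies $0\le w_j\le z_j$. Since $(K_X+Z)\cdot Z'=0$, we have
\[Z'\cdot W=-Z'\cdot(K_X+Z')=2\chi(\cO_{Z'})=2.\]

Let $E_j\nsubseteq\Gamma$. From $1\le\chi(\cO_{Z'+E_j})=2-Z'\cdot E_j$ we get $Z'\cdot E_j\le1$. If $Z'\cdot E_j=1$, then $E_j$ meets $\Gamma$, and so $g_j\ge1$. Thus $0\le Z'\cdot E_j\le g_j$. By \eqref{sumtwo}, the curves outside $\Gamma$ contribute at most $2$ to the sum
\[\sum_jw_j(Z'\cdot E_j)=2.\]
The remaining terms are nonpositive, so they all vanish. As $Z'\cdot Z'<0$, some $E_i\subseteq\Gamma$ has $Z'\cdot E_i<0$, and for this curve $w_i=0$.

Lemma \ref{wunram} now gives $\Hom(\cM_i,\cO_{Z'})=0$. However, $\cG|_{Z'}$ is globally generated and numerically trivial, so it is isomorphic to $\cO_{Z'}$, and it is a quotient of a direct sum of copies of $\cM_i$. This is a contradiction.
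\end{proof}

Over $\mathbb C$ the converse is contained in \cite[Theorem 1.4]{DDD}. We give a characteristic-free proof, using the full sheaves of \cite{AV85,Es85}.

\begin{prop}\label{converse}
If $E$ has at most two components, then $\m\subseteq\tr(N)$ for every nonzero reflexive module $N$.
\end{prop}

\begin{proof}
We may assume that $N$ is indecomposable, so that $\End_R(N)$ is local. Let $\cN$ be the vector bundle $(\pi^*N)^{\vee\vee}$, and let $\cN_0\subseteq\cN$ be the image of $\pi^*N$. Both sheaves have $N=H^0(U,\cN)$ as their module of sections. Also $H^1(\cN_0)=0$, and $\cN/\cN_0$ has finite support. Hence $\cN=\cN_0$ is globally generated, $H^1(\cN)=0$, and $\End(\cN)=\End_R(N)$. Since $H^0(\cN(Z))=N$ as well, we obtain
\begin{equation}\label{nosections}
H^0(\cN(Z)|_Z)=0.
\end{equation}

Because $E_i^2\le-2$, the cycle $Z$ is reduced. It is a projective line or a transversal union of two, and $\cN|_Z$ is a direct sum of line bundles $\cL_\alpha$. For one line this is Grothendieck's splitting theorem. For two, the splitting on each line can be chosen to induce any basis of the fiber at the node that is adapted to the Harder--Narasimhan flag, and any two flags have a common adapted basis.

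A line bundle on $Z$ with positive degree on some component has a nonzero section. So global generation and \eqref{nosections} give
\begin{equation}\label{degrees}
0\le\deg(\cL_\alpha|_{E_i})\le-Z\cdot E_i\quad\text{for all $\alpha$ and $i$.}
\end{equation}
Thus the restriction of $\cN^\vee\otimes\cN(-Z)$ to $Z$ is a direct sum of line bundles with nonnegative degrees, and it has no $H^1$. By Proposition \ref{geom}(3), $H^1(\cN^\vee\otimes\cN(-Z))=0$. Hence $\End(\cN|_Z)$ is a quotient of the local ring $\End(\cN)$. So $\cN|_Z$ is indecomposable, and $\cN$ is a line bundle.

By \eqref{degrees}, the line bundle $\cN'=\cN^{-1}(-Z)$ is globally generated. Generators of $N$ give an exact sequence $0\to\cK\to\cO_X^{\oplus r}\to\cN\to0$ with $H^1(\cK)=0$. Then $H^1(\cK\otimes\cN')=0$, since $\cK\otimes\cN'$ is a quotient of a direct sum of copies of $\cK$. Therefore the multiplication map
\[N\otimes_RH^0(\cN')\to H^0(\cO_X(-Z))=\m\]
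is surjective, and $\m\subseteq\tr(N)$.
\end{proof}

We drop the standing assumptions of this section and prove Theorem \ref{introsurface}.

\begin{theorem}\label{surface}
Let $R$ be an excellent CM local ring of dimension two with $k$ algebraically closed. Then conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem \ref{introsurface} are equivalent.
\end{theorem}

\begin{proof}
We may assume that $R$ is not regular. Suppose (1) holds, so that (c) holds by Theorem \ref{main}. For a prime $\p$ of height one, $R:\p$ is reflexive, so $R_\p:\p R_\p$ has trace $R_\p$. By Proposition \ref{facts}(2) and (4), this forces $R_\p$ to be a DVR. Hence $R$ is normal, its MCM modules are reflexive, and (2) holds.

Suppose (2) holds. Over $R$, all duals of modules are MCM. For a minimal prime $\p$, the nonzero module $(R/\p)^*$ is killed by $\p$, so $\m\p=0$ and $\p=0$. Thus (c) holds, and (1) follows from Theorem \ref{main}.

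In comparing (2) and (3) we may therefore assume that $R$ is normal. Then $\widehat R$ is normal by excellence. Condition (3) is unaffected by completion \cite[Section 16]{Lip69}, and (2) descends from $\widehat R$ to $R$. We check that (2) also ascends, by an argument as in \cite{We88}.

Let $N$ be a nonzero reflexive $\widehat R$-module. The module $N'=N\oplus N^*$ has the same trace as $N$ and has trivial divisor class. By Bourbaki's theorem \cite[Chapter VII, \S4.9]{Bo} there is an exact sequence
\[0\to\widehat R^{\oplus r}\to N'\to J\to0\]
with $J$ an ideal. Its class is trivial, so we may take $J$ to be $\m\widehat R$-primary or the unit ideal. Then $J=J_0\widehat R$ for an ideal $J_0$ of $R$, and $\Ext^1_R(J_0,R^{\oplus r})$ has finite length, so it equals its own completion. The sequence is therefore extended from $R$, and $N'\cong\widehat{N_0}$ for an MCM $R$-module $N_0$. If $R$ satisfies (2), then $\tr_{\widehat R}(N)=\tr_R(N_0)\widehat R\supseteq\m\widehat R$.

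So we may assume that $R$ is complete. Now $(2)\Rightarrow(3)$ follows from Propositions \ref{rational} and \ref{twocurves}, and $(3)\Rightarrow(2)$ is Proposition \ref{converse}.
\end{proof}

\begin{example}
For $k$ algebraically closed, the ring $k[\![x,y,z]\!]/(xy-z^{n+1})$ satisfies (T) if and only if $n\le2$, and no rational double point of type $D$ or $E$ satisfies (T). So, in contrast to dimension one, a domain of multiplicity two need not satisfy (T). On the other hand, every Veronese subring of $k[\![x,y]\!]$ satisfies (T), so the multiplicity is unbounded.
\end{example}

\section{On the trace of the syzygy of the conductor}\label{conductorsection}

In this section $R$ is analytically unramified of dimension one and is not a DVR. We set $V=\overline R$ and $e=e(R)$. By Proposition \ref{curvefacts} we have $\fc\cong V$, $\mu(V)=e\geq2$, and $\ell(V/\m^jV)=je$. Also $\overline{\m^j}=\m^jV\cap R$. For numerical semigroup rings, the equality of $\tr(\Omega\fc)$ and $I_1(\fc)$ below is part of \cite[Theorem 1.3]{LLM}.

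\begin{prop}\label{conductortrace}
The ideal $\fa=I_1(V)$ satisfies $\fc\subseteq\fa=\fa V\cap R=\tr(\Omega V)$.
\end{prop}

\begin{proof}
The $R/\fa$-module $V/\fa V$ is free of rank $e$, and $1$ is part of a basis. So $\fa V\cap R=\fa$, and $V/(R+\fa V)$ is free of rank $e-1\ge1$. The latter module is killed by $\fc$, whence $\fc\subseteq\fa$.

Let $R^{\oplus e}\to V$ be a minimal free cover, and let $K$ be the kernel of its $V$-linear extension $V^{\oplus e}\to V$. Then $K$ is a direct summand of $V^{\oplus e}$ and $\Omega V=K\cap R^{\oplus e}$. Therefore
\[\fc K\subseteq\Omega V\subseteq K\cap\fa V^{\oplus e}=\fa K.\]
Any $f\colon\Omega V\to R$ extends to a $Q$-linear map $QK\to Q$. The first inclusion gives $f(K)\subseteq R:\fc=V$, and the second then gives $f(\Omega V)\subseteq\fa V\cap R=\fa$. So $\tr(\Omega V)\subseteq\fa$, and the reverse inclusion is Proposition \ref{facts}(3).
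\end{proof}

\begin{proof}[Proof of Theorem \ref{introconductor}]
Keep $\fa=I_1(V)=I_1(\fc)$, and let $\fb$ be an $\m$-primary ideal of colength $j$. Then $\m^j\subseteq\fb$, and $V/\fb V$ is minimally generated by $e$ elements over $R/\fb$. Proposition \ref{facts}(3) gives
\begin{equation}\label{criterion}
\fa\subseteq\fb\iff\ell(V/\fb V)=je\iff\fb V=\m^jV.
\end{equation}
Take $\fb=\fa$ and $s=\ell(R/\fa)$. Then $\fa=\fa V\cap R=\overline{\m^s}$. If $\overline{\m^j}$ has colength $j$, then \eqref{criterion} gives $\fa\subseteq\overline{\m^j}$, so $j\le s$. Thus $s$ is the integer in the statement, and the formula follows from Proposition \ref{conductortrace}. Since $\fc\subseteq\fa$, the last assertion is the case $\fb=\fc$ of \eqref{criterion}.
\end{proof}

\begin{example}
Let $R=k[\![t^{a_1},\dots,t^{a_n}]\!]$ be a numerical semigroup ring with minimal generators $a_1<\dots<a_n$, where $n\geq2$. The colength of $\overline{\m^j}$ is the number of elements of the semigroup below $ja_1$. Hence $s=\lfloor a_2/a_1\rfloor$ and
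\[\tr(\Omega\fc)=(t^{sa_1},t^{a_2},\dots,t^{a_n}).\]
This ideal equals $\fc$ exactly when the semigroup contains every integer that is at least $sa_1$, which is the criterion of \cite[Theorem 1.3]{LLM}.
\end{example}

\end{document}
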